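\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\val}{val}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\Eins}{\mathbf 1}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ExtK}{\Ext^1_{K/Z_1}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{An elementary computation of extensions for supersingular representations of $\GL_2(\Qp)$}
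\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Pa\v{s}k\={u}nas: for $p>2$ a supersingular mod $p$ representation of $\GL_2(\Qp)$ admits no non-split extension by a different irreducible representation, and for $p\ge5$ its self-extensions form a space of dimension $5$. The proof rests only on the classification of the irreducible representations. Galois deformation theory is replaced by the Baer difference of two explicit lifts modulo $p^2$ and by a calculation with a $4\times4$ matrix.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and $k:=\overline{\mathbb F}_p$. We consider smooth representations of $G:=\GL_2(\Qp)$ on $k$-vector spaces. The irreducible ones with a central character are known by the work of Barthel--Livn\'e \cite{bl} and Breuil \cite{b1}, and those which do not occur in a principal series are called supersingular. Our aim is a simple proof of the following theorem of Pa\v{s}k\={u}nas \cite[Thm.~1.1]{ext}.

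\begin{thm}\label{A}
Let $p>2$, and let $\pi$ and $\tau$ be irreducible smooth representations of $G$ with central characters, with $\pi$ supersingular. Then $\Ext^1_G(\tau,\pi)=0$ unless $\tau\cong\pi$. If $p\ge5$, then $\dim\Ext^1_G(\pi,\pi)=5$.
\end{thm}

As in \cite{ext}, we also get the dimension $5$ for $p=3$, unless the weights of $\pi$ are two-dimensional.

For principal and special series $\tau$ the vanishing is due to Colmez \cite{col} and Emerton \cite{em}. The general proof in \cite{ext} uses Ollivier's equivalence of categories \cite{oll}, a spectral sequence, and results of \cite{bp} on Hecke modules and injective envelopes. It also needs a lower bound for $\dim\Ext^1_G(\pi,\pi)$, which is imported from the Galois side through Colmez's functor and Kisin's density theorem for crystalline points \cite{kis}. A second proof of the vanishing, valid also for $p=2$, is given in \cite{blocks}. It lifts an injective envelope to a Banach space and applies the theorem of Berger--Breuil \cite{bb}, and it does not give the dimension. The later computations in \cite{nad} and \cite{koz} take the results of \cite{ext} as input. We use none of these results. Our only inputs are Theorems \ref{BL} and \ref{Br} below, which are the classification.

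Here is the plan. Up to a twist, $\pi$ is the cokernel of the Hecke operator $T$ on $\cInd_{KZ}^G\sigma$, where $K=\GL_2(\Zp)$, $Z$ is the centre and $\sigma$ is an irreducible representation of $K$, of dimension $r+1$ say. The $K$-socle of $\pi$ is a sum $\sigma\oplus\ts$, and $\sigma$ and $\ts$ play symmetric roles. Let $Z_1$ be the pro-$p$ part of $Z\cap K$. Theorem \ref{A} follows formally from the next statement, in which $T$ acts through Frobenius reciprocity.

\begin{thm}\label{B}
\begin{itemize}
\item[(i)] If $\sigma'\notin\{\sigma,\ts\}$ is an irreducible representation of $K$ with the same central character as $\sigma$, then $\ExtK(\sigma',\pi)=0$.
\item[(ii)] $T^2$ kills $\ExtK(\sigma,\pi)$. If $(p,r)\ne(3,1)$, then this space has dimension $2$ and is killed by $T$.
\end{itemize}
\end{thm}

Part (i) comes from an explicit basis of the first cohomology of the pro-$p$ Iwahori subgroup with values in $\pi$. For (ii) with $0<r<p-1$, the main point is to construct one suitable self-extension of $\pi$. The presentations of $\pi$ by $\sigma$ and by $\ts$ both lift modulo $p^2$. The lifts differ, and their Baer difference is the extension we need. For $r\in\{0,p-1\}$ we compute the Hecke action on the basis directly.

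Several ideas are taken from \cite{ext}, and are proved again here. The subspaces $M_i$ and the exact sequence of \S\ref{secM} are those of \cite[Prop.~4.7, Thm.~6.3]{ext}. The argument for Lemma \ref{string}(iii) is adapted from \cite[Prop.~7.2]{ext}, and the splitting used in Proposition \ref{H1}(ii) from \cite[Lem.~7.6]{ext}. The treatment of the centre and the use of the presentation by $T$ in \S\ref{secmain} follow \cite[Prop.~8.1, Prop.~10.11]{ext}. To our knowledge the explicit cocycle of Lemma \ref{string}(i) has not been used in this problem, and the arguments of \S\ref{secT} are new. That a direct calculation is possible for $r\in\{0,p-1\}$ is stated without details in \cite[Rem.~10.8]{ext}. For $0<r<p-1$, the self-extensions with a four-dimensional space of pro-$p$ Iwahori invariants are described in \cite{ab}; our Baer difference is not one of these.

\section{Notation}

Let $I\subset K$ be the subgroup of matrices which are upper triangular modulo $p$, and $I_1$ its pro-$p$ Sylow subgroup. Let $P_1$ be the group of upper triangular matrices in $I_1$, and $K_1:=\Ker(K\to\GL_2(\Fp))$. We have $I=H\ltimes I_1$, where $H$ consists of the diagonal matrices with Teichm\"uller entries. Let $\alpha:H\to k^\times$ be the character $\mat a00d\mapsto a/d$. It is non-trivial because $p>2$. A vector on which $H$ acts by a character $\theta$ is said to have \emph{type} $\theta$, and $V_\theta$ is the space of such vectors in $V$. Put
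$$u:=\mat1101,\quad \bar u:=\mat10p1,\quad s:=\mat0110,\quad t:=\mat p001,\quad \Pi:=\mat01p0 .$$
The element $\Pi$ normalizes $I$ and $I_1$. It sends type $\theta$ to the conjugate type $\theta^s$, and $\Pi u\Pi^{-1}=\bar u=su^ps$. In $k[G]$ put
$$X:=u-1,\qquad Y:=\bar u-1,\qquad S:=\sum_{j=0}^{p-1}u^js=X^{p-1}s .$$
Until \S\ref{secmain}, the element $p\in Z$ acts trivially on all representations. We then have
\begin{equation}\label{rel}
\Pi^2=1,\quad s\Pi=t,\quad \Pi s=t^{-1},\quad tX=X^pt,\quad t^{-1}Y=Y^pt^{-1},\quad sY=X^ps .
\end{equation}
We write $V^u$ and $V[X^n]$ for the kernels of $X$ and $X^n$ on $V$.

We abbreviate $H^1(V):=H^1(I_1/Z_1,V)$, and use the same letter for a cocycle and its class. For $g=\mat ab{pc}d\in I_1$ put
$$\kappa^u(g):=b,\qquad\kappa^l(g):=c,\qquad\varepsilon(g):=(a-d)/2p,$$
all taken modulo $p$. Since $p>2$, the elements $u$ and $\bar u$ generate $I_1/Z_1$ topologically. So $\kappa^u$ and $\kappa^l$ form a basis of $\Hom(I_1/Z_1,k)$. They have types $\alpha^{-1}$ and $\alpha$.

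\section{Irreducible representations}

\subsection{Weights}

A \emph{weight} is an irreducible representation of $K$. It has the form $\sigma=\Sym^rk^2\otimes\det^a$ with $0\le r\le p-1$. We realize it on homogeneous polynomials, with $\mat abcd f(x,y)=f(ax+cy,bx+dy)$. The line $\sigma^{I_1}$ is spanned by $x^r$, and we call its type $\chi$. The vector $X^rsx^r$ is a non-zero multiple of $x^r$, so $\sigma=k[X]sx^r$.

The weight $\ts:=\Sym^{p-1-r}k^2\otimes\det^{a+r}$ is not isomorphic to $\sigma$, and its invariants have type $\chi^s=\chi\alpha^{-r}$. No weight other than $\sigma$ and $\ts$ has invariants of type $\chi$ or $\chi^s$. There is a standard exact sequence $0\to\ts\to\Ind_I^K\chi\to\sigma\to0$, which splits if $r\in\{0,p-1\}$. For a representation $V$ of $K/Z_1$, Shapiro's lemma turns it into an exact sequence
\begin{equation}\label{rho}
\begin{split}
0\to\Hom_K(\sigma,V)\to\Hom_I(\chi,V)&\to\Hom_K(\ts,V)\\
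&\to\ExtK(\sigma,V)\xrightarrow{\ \rho\ }H^1(V)_\chi .
\end{split}
\end{equation}
Here $\rho$ sends an extension to the class of $g\mapsto(g-1)z$, where $z$ is a lift of $x^r$.

\subsection{The classification}

Let $A$ be $k$ or $W(k)/p^2$. The module $\cInd_{KZ}^G\Sym^rA^2$ is spanned by the usual symbols $[g,f]$. It has the $G$-endomorphism
\begin{equation}\label{defT}
T[g,f]:=\sum_{h\in KtK/K}[gh,(ph^{-1})f],
\end{equation}
where the integral matrix $ph^{-1}$ acts on $f$ by substitution, cf.\ \cite[\S2]{b2}. For $A=k$ this is the operator of \cite{bl}. We transport it to every weight $\sigma$ by twisting with a character of $G$ trivial on $t$. The coset representatives $u^jt$ $(0\le j<p)$ and $\mat100p$ give, over $k$,
\begin{equation}\label{TS}
T[1,x^r]=S\Pi[1,x^r]\ \text{ if } r>0,\qquad T[1,1]=(S+1)\Pi[1,1]\ \text{ if }\sigma=\Eins .
\end{equation}
For $\lambda\in k$ let $\pi(\sigma,\lambda)$ be the cokernel of $T-\lambda$ on $\cInd_{KZ}^G\sigma$.

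\begin{thm}[{\cite[Thms.~19, 30, 33, Cor.~36]{bl}}]\label{BL}
The operator $T-\lambda$ is injective. An irreducible representation of $G$ with a central character trivial on $p$ is a quotient of some $\pi(\sigma,\lambda)$. If $\lambda\ne0$, then $\pi(\sigma,\lambda)$ has finite length and no supersingular constituent.
\end{thm}

\begin{thm}[{\cite[Thms.~1.1, 1.3, 3.2.4, Cors.~4.1.4, 4.1.5]{b1}}]\label{Br}
The representation $\pi(\sigma,0)$ is irreducible and isomorphic to $\pi(\ts,0)$. The supersingular representations are the twists of the $\pi(\sigma,0)$ by characters. The image $v_0$ of $[1,x^r]$ and the vector $v_1:=\Pi v_0$ form a basis of $\pi(\sigma,0)^{I_1}$. Under $K$ they generate $\sigma$ and $\ts$ respectively.
\end{thm}

From now on $\pi:=\pi(\sigma,0)$, with central character $\zeta$. We regard $\sigma$ and $\ts$ as subspaces of $\pi$. Since a weight is generated by its $I_1$-invariants, $\sigma\oplus\ts$ is the $K$-socle of $\pi$.

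Indices $i$ are read modulo $2$. The operator $T$ reverses the parity of $\val\det g$ in $[g,f]$. Hence $\pi=\pi_0\oplus\pi_1$, where $\pi_i$ is spanned by the images of the symbols of parity $i$. The summands are stable under $K$, they are exchanged by $\Pi$ and by $t$, and $v_i\in\pi_i$. Replacing $\sigma$ by $\ts$ exchanges the two indices, and replaces $r$ by $p-1-r$.

\section{An exact sequence}\label{secM}

Put
$$M_i:=\sum_{n\ge0}k[X]\,t^nv_{i+n}\subset\pi_i,\qquad N_i:=\Pi M_{i+1}\subset\pi_i .$$
Call a smooth representation of $I/Z_1$ a \emph{string} if it is isomorphic to $k((X))/k[[X]]$ as a $k[[X]]$-module.

\begin{prop}\label{M}
\begin{itemize}
\item[(i)] $M_i$ is a string and $M_i^u=kv_i$. We have $\sigma=M_0[X^{r+1}]$ and $\ts=M_1[X^{p-r}]$.
\item[(ii)] $tM_{i+1}\subset M_i$, and $su^jtM_{i+1}\subset M_i$ for $0<j<p$.
\item[(iii)] The sequence $0\to kv_i\to M_i\oplus N_i\to\pi_i\to0$, with maps $v\mapsto(v,-v)$ and addition, is exact.
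\end{itemize}
\end{prop}

\begin{proof}
We have $tv_{i+1}=sv_i$. So $k[X]tv_1=\sigma$ and $k[X]tv_0=\ts$, and
$$X^rtv_1\in k^\times v_0,\qquad X^{p-1-r}tv_0\in k^\times v_1 .$$
Apply $t^n$ and use $tX=X^pt$. This shows that the cyclic modules $k[X]t^nv_{i+n}$ increase with $n$, strictly at least at every second step. Their union $M_i$ is therefore isomorphic to $k((X))/k[[X]]$, with socle $kv_i$. If $b\in I$ is lower triangular, then $t^{-n}bt^n\in I$, so $b$ preserves the line $kt^nv_{i+n}$. By the Iwahori decomposition $k[X]t^nv_{i+n}$ is $I$-stable. This proves (i).

It also shows that $M_i=k[X]tM_{i+1}$. As $tM_{i+1}=sN_i$, we get $M_i=k[I]sN_i$. For $0<j<p$ we have $su^js\in IsI$, so $su^jtM_{i+1}=su^jsN_i\subset M_i$. This proves (ii).

Since $K=I\cup IsI$, the $K$-span of $N_i$ is $M_i+N_i$. The sum of these two spaces is stable under $K$, $Z$ and $\Pi$, hence under $G$. It is therefore all of $\pi$, and $\pi_i=M_i+N_i$.

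It remains to see that $M_i\cap N_i=kv_i$. The two cases are conjugate under $\Pi$, and by symmetry we may assume that $i=0$ and $r\ge1$. Then $M_0[X^2]\subset\sigma$ is fixed by $\bar u\in K_1$, whereas the $\bar u$-invariants of $N_0$ are $kv_0$. So the submodule $M_0\cap N_0$ of the uniserial module $M_0$ does not contain $M_0[X^2]$. Hence it equals $kv_0$.
\end{proof}

\section{Computing $H^1(I_1/Z_1,\pi)$}

Let $L$ be a string. The line $L^u$ contains $L^{I_1}\neq0$, so the two are equal, and $L/L^u$ is again a string. Let $v$ span $L^u$, let $\theta$ be its type, and let $w$ be an $H$-eigenvector with $Xw=v$. Since $huh^{-1}-1\equiv\alpha(h)X$ modulo $X^2$ for $h\in H$, the type of $w$ is $\theta\alpha^{-1}$.

\begin{lem}\label{string}
\begin{itemize}
\item[(i)] There is a cocycle $c_L:I_1/Z_1\to kv+kw$ of type $\theta$ which is congruent to $\kappa^lw$ modulo $kv$ and equals $\varepsilon v$ on $P_1$.
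\item[(ii)] $H^1(P_1/Z_1,L)$ is a line, spanned by $\varepsilon v$.
\item[(iii)] The kernel of $H^1(L)\to H^1(P_1/Z_1,L)$ is a line, spanned by $\kappa^lv$.
\end{itemize}
In particular $c_L$ and $\kappa^lv$ form a basis of $H^1(L)$. Their types are $\theta$ and $\theta\alpha$.
\end{lem}

\begin{proof}
(i) We have $(g-1)w=\beta(g)v$ for a homomorphism $\beta=\kappa^u+m\kappa^l$ of type $\alpha^{-1}$. Thus $m=0$ unless $\alpha^2=1$. For $g=\mat ab{pc}d\in I_1$ put
$$f(g):=\frac{a-1}p-\frac{\det g-1}{2p}+\frac m2\,c^2\pmod p .$$
Multiplying matrices gives $f(gg')=f(g)+f(g')+\beta(g)\kappa^l(g')$. This says that $c_L:=\kappa^lw+fv$ is a cocycle. The function $f$ is invariant under conjugation by $H$. It equals $\varepsilon$ on $P_1$, and so vanishes on $Z_1$.

(ii) Since $X$ is surjective on $L$, every class contains a cocycle vanishing at $u$. As $u^{\Zp}$ is normal in $P_1$, such a cocycle takes values in $L^u$. It is thus a homomorphism from $P_1/Z_1u^{\Zp}\cong\Zp$ to $kv$, that is, a multiple of $\varepsilon v$. A coboundary vanishing at $u$ comes from $L^u=L^{I_1}$, and so is zero. Hence neither $\varepsilon v$ nor $\kappa^lv$ is a coboundary.

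(iii) The kernel is spanned by $H$-eigencocycles vanishing on $P_1$. Let $c\ne0$ be one of them. We claim that $c$ has type $\theta\alpha$. Let $I_n\subset I_1$ be the subgroup where the lower left entry is divisible by $p^n$. The zero set of $c$ is a proper open subgroup containing $P_1$, so it is $I_n$ for some $n\ge2$. This group has index $p$ in the pro-$p$ group $I_{n-1}$, so it is normal there, and $c(I_{n-1})\subset L^{I_n}=kv$. Thus $c$ restricts to a non-zero homomorphism $I_{n-1}/I_n\to kv$. Such a homomorphism has type $\theta\alpha$, which proves the claim.

Now apply the claim to the string $L/kv$. If the image of $c$ were a non-zero cocycle, it would have type $\theta\alpha^{-1}\alpha\ne\theta\alpha$. So $c$ takes values in $kv$, and is a multiple of $\kappa^lv$.
\end{proof}

Choose $H$-eigenvectors $w_i\in M_i$ with $Xw_i=v_i$. Let $c_i$ be the cocycle of Lemma \ref{string}(i) for $M_i$, $v_i$ and $w_i$. Note that $\pi_i/N_i=M_i/kv_i$ is a string, whose invariant line is spanned by $w_i$.

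\begin{prop}\label{H1}
\begin{itemize}
\item[(i)] The classes $c_0$ and $\Pi c_1$ form a basis of $H^1(\pi_0)_\chi$, and $\kappa^lv_0$ is zero in $H^1(\pi_0)$.
\item[(ii)] If $(p,r)\neq(3,1)$, then $H^1(\pi_0)=H^1(\pi_0)_\chi$.
\end{itemize}
The same holds with the indices exchanged and $\chi^s$ in place of $\chi$.
\end{prop}

\begin{proof}
Put $Q:=\pi_0/M_0=\Pi(M_1/kv_1)$. As $M_0^{I_1}=\pi_0^{I_1}$, we have an exact sequence
$$0\to Q^{I_1}\to H^1(M_0)\to H^1(\pi_0)\to H^1(Q).$$
The line $Q^{I_1}$ has type $\chi\alpha$. By Lemma \ref{string} its image is spanned by $\kappa^lv_0$, and the image of $H^1(M_0)$ is the line $kc_0$. By the lemma for $M_1/kv_1$, the space $H^1(Q)$ is the sum of a line of type $\chi\alpha$ and a line of type $\chi$. The latter is spanned by $\Pi(\kappa^lw_1)$, which is the image of $\Pi c_1$. This proves (i).

The statements (ii) for $\pi_0$ and $\pi_1$ are conjugate under $\Pi$, so we may assume $r\ge2$. Let $c$ be a cocycle with values in $\pi_0$. By the lemma for $\pi_0/N_0$, we may change $c$ by a coboundary so that its values lie in $N_0+M_0[X^3]$. The group $\bar P_1:=\Pi P_1\Pi^{-1}$ is contained in $K_1$, so it acts trivially on $M_0[X^3]\subset\sigma$. Hence
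$$N_0+M_0[X^3]=N_0\oplus C$$
as representations of $\bar P_1$, where $C$ is any complement to $kv_0$ in $M_0[X^3]$. By the $\Pi$-conjugate of Lemma \ref{string}(ii), the $N_0$-component of $c|_{\bar P_1}$ is cohomologous to a cocycle with values in $kv_0$. So the image of $c$ in $H^1(Q)$ restricts to zero on $\bar P_1$. By the $\Pi$-conjugate of Lemma \ref{string}(iii), this image is a multiple of $\Pi(\kappa^lw_1)$. Hence the class of $c$ lies in $kc_0+k\Pi c_1$.
\end{proof}

\begin{cor}\label{other}
Theorem \ref{B}(i) holds.
\end{cor}

\begin{proof}
If $(p,r)=(3,1)$, then $\sigma$ and $\ts$ are the only weights with the given central character. Otherwise use \eqref{rho} for $\sigma'$. The weight $\tilde\sigma'$ does not embed in $\pi$, and the type of the invariants of $\sigma'$ does not occur in $H^1(\pi)$.
\end{proof}

\section{The Hecke operator}\label{secT}

In this section we prove Theorem \ref{B}(ii). Let $\Ext^1_{G,\zeta}$ denote extensions with central character $\zeta$. Embed $\pi$ in an injective object $J$ of the category of smooth representations with central character $\zeta$. Compact induction from an open subgroup is exact, so $J$ is injective for $K/Z_1$ and for $I_1/Z_1$. Therefore
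\begin{gather*}
\Ext^1_{G,\zeta}(\cInd_{KZ}^G\sigma,\pi)=\ExtK(\sigma,\pi)=\Coker\bigl(\Hom_K(\sigma,J)\to\Hom_K(\sigma,J/\pi)\bigr),\\
H^1(\pi)=\Coker\bigl(J^{I_1}\to(J/\pi)^{I_1}\bigr).
\end{gather*}
The first line gives the action of $T$. In the second, every cocycle has the form $g\mapsto(g-1)z$ with $z\in J$. The operators $\Pi$ and $S$ preserve $I_1$-invariants, so they act on $H^1(\pi)$. The map $\rho$ of \eqref{rho} is evaluation at $x^r$. By \eqref{TS},
\begin{equation}\label{rhoT}
\rho T=S\Pi\rho\ \text{ if }r>0,\qquad \rho T=(S+1)\Pi\rho\ \text{ if }\sigma=\Eins .
\end{equation}

\subsection{The regular case}

Assume that $0<r<p-1$, so that $\chi\ne\chi^s$. After twisting, $\sigma=\Sym^rk^2$, and we have $v_0=x^r$ and $w_0=x^{r-1}y$. Put $E_i:=\ExtK(\sigma,\pi_i)$.

The map acting by $(-1)^i$ on $\pi_i$ is an isomorphism from $\pi$ to its twist by $(-1)^{\val\det}$. This twist changes $T$ into $-T$. Hence
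\begin{equation}\label{odd}
TE_i\subset E_{i+1}.
\end{equation}
For $V=\pi_i$ the map $\Hom_K(\sigma,V)\to\Hom_I(\chi,V)$ is bijective. So \eqref{rho} shows that $\rho$ is injective on $E_0$, and that its kernel on $E_1$ is the line $\Hom_K(\ts,\pi_1)$.

\begin{lem}\label{upper}
$\dim E_0\le1$.
\end{lem}

\begin{proof}
Otherwise $c_0\in\rho(E_0)$, by Proposition \ref{H1}(i). Then there are an extension $0\to\pi_0\to V\to\sigma\to0$ of representations of $K/Z_1$ and a lift $z\in V$ of $x^r$, of type $\chi$, with $(g-1)z=c_0(g)$ for all $g\in I_1$. The values of $c_0$ lie in $\sigma\subset\pi_0$. So the $K$-span of $z$ in $V/\sigma$ is a quotient of $\Ind_I^K\chi$.

We claim that this span is $\sigma$. If not, then $\ts$ embeds in
$$\pi_0/\sigma=M_0/\sigma\oplus N_0/kv_0 .$$
Since $\bar u$ acts trivially on $\ts$, the projection of $\ts$ to the second summand lies in its $\bar u$-invariant line, which is killed by $X$. So $X\ts\subset M_0/\sigma$. As $\dim\ts\ge2$, the space $X\ts$ contains $\ts^u$, which has type $\chi\alpha^{-r}$. But $(M_0/\sigma)^u$ has type $\chi\alpha^{-r-1}$. This proves the claim.

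It follows that $X^rsz\in kz+\sigma$. As $Xz=c_0(u)=0$, we get $X^{r+1}sz\in X\sigma$, and so $X^{2r+1}sz=0$. On the other hand,
$$X^psz=sYz=sc_0(\bar u)\in xy^{r-1}+ky^r,$$
and no element of this set is killed by $X^{r-1}$. Thus $X^{p+r-1}sz\ne0$. This forces $p+r-1<2r+1$, contrary to $r\le p-2$.
\end{proof}

\begin{lem}\label{baer}
$E_0$ contains a non-zero element killed by $T$.
\end{lem}

\begin{proof}
Let $A:=W(k)/p^2$. Define $\nu:\Qp^\times\to A^\times$ by $\nu(p)=1$ and $\nu(a)=a^r(a^{1-p})^{1/2}$ for $a\in\Zp^\times$, the square root being taken in $1+p\Zp$. With $T$ as in \eqref{defT}, put
$$\pi':=\frac{\cInd_{KZ}^G\Sym^rA^2}{(T)},\qquad
\pi'':=\frac{\cInd_{KZ}^G\Sym^{p-1-r}A^2}{(T)}\otimes\nu\circ\det .$$
These have the same central character, since $a^{p-1-r}\nu(a^2)=a^r$. Their reductions are $\pi(\sigma,0)$ and $\pi(\ts,0)$. We identify both with $\pi$, so that $[1,x^r]$ reduces to $v_0$ and $[1,x^{p-1-r}]$ to $v_1$. Since $T$ is injective modulo $p$, the snake lemma shows that multiplication by $p$ identifies $\pi$ with $p\pi'$ and with $p\pi''$. Form the Baer difference
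$$V:=\frac{\{(z',z'')\in\pi'\oplus\pi'':\ z'\text{ and }z''\text{ have the same image in }\pi\}}{\{(pz,pz):z\in\pi\}} .$$
It is killed by $p$ and has central character $\zeta$. It is an extension of $\pi$ by $\pi$, the subobject being embedded by $z\mapsto(pz,0)$. Let $e=e_0+e_1\in E_0\oplus E_1$ be its pullback along $\cInd_{KZ}^G\sigma\to\pi$. Then $Te=0$, and $Te_0=0$ by \eqref{odd}.

To compute $\rho(e)$, lift $v_0$ to $z':=[1,x^r]\in\pi'$ and to $z'':=\Pi[1,x^{p-1-r}]\in\pi''$. For $g\in I_1$ we have $(g-1)z'=pc'(g)$ and $(g-1)z''=pc''(g)$, with $c'(g)\in\sigma$ and $c''(g)\in\Pi\ts\subset N_0$. Expanding $(ax+pcy)^r$ modulo $p^2$ gives
$$c'(g)\equiv r\kappa^l(g)w_0\pmod{kv_0}.$$
So $\rho(e)$ is the class of $c'-c''$, which takes values in $\pi_0$. Its image in $H^1(\pi_0/N_0)$ is $r\kappa^lw_0$, and this is non-zero by Lemma \ref{string}(iii). Hence $e_0\neq0$.
\end{proof}

\begin{prop}\label{regular}
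Theorem \ref{B}(ii) holds if $0<r<p-1$.
\end{prop}

\begin{proof}
By the two lemmas, $E_0$ is a line killed by $T$. Then \eqref{odd} gives $T^2=0$. If $(p,r)\ne(3,1)$, then $H^1(\pi_1)_\chi=0$ by Proposition \ref{H1}(ii). So $E_1=\Ker\rho$ is a line, and it is stable under $T$ by \eqref{rhoT}. Hence $TE_1\subset E_0\cap E_1=0$.
\end{proof}

\subsection{The Iwahori case}

Assume that $r\in\{0,p-1\}$. We treat $\sigma$ and $\ts$ together, so after twisting we may assume that $\sigma=\Eins$ and $\ts=\St:=\Sym^{p-1}k^2$. By Proposition \ref{H1}, $H$ acts trivially on $H^1(\pi)$, and $c_0,c_1,\Pi c_0,\Pi c_1$ is a basis.

The operator $S$ kills $\Eins$, and it acts on $\St^I$ by $(p-1)!=-1$. In particular $Sv_0=0$ and $Sv_1=-v_1$. Now $\Ind_I^K\Eins=\Eins\oplus\St$. So $S^2=-S$ on $H^1(\pi)$, and $\rho$ gives isomorphisms
\begin{equation}\label{eigen}
\ExtK(\Eins,\pi)\cong\Ker S,\qquad\ExtK(\St,\pi)\cong\Ker(S+1),
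\end{equation}
the kernels being taken in $H^1(\pi)$.

\begin{lem}\label{matrix}
In $H^1(\pi)$ we have
$$S\Pi c_0=-c_1,\qquad S\Pi c_1=0,\qquad Sc_1=-c_1,\qquad Sc_0=\Pi c_1-c_0 .$$
\end{lem}

\begin{proof}
Choose $z_i\in J$ with $(g-1)z_i=c_i(g)$ for $g\in I_1$. We have
$$S\Pi=\sum_{j=0}^{p-1}u^jt=X^{p-1}t,\qquad\Pi S=\sum_{j=0}^{p-1}\bar u^jt^{-1}=Y^{p-1}t^{-1}.$$
Each is a sum $\sum_jg_j$ for which $I_1$ permutes the cosets $g_jI_1$. Hence the cocycle attached to $\sum_jg_jz_i$ takes values in the span of the sets $g_jc_i(I_1)$.

Consider first $S\Pi z_i$. Its cocycle takes values in $M_{i+1}$. It vanishes at $u$, because $XS\Pi z_i=tXz_i=0$. Let $\gamma\in I_1$ be diagonal. Then $\gamma z_i=z_i+\varepsilon(\gamma)v_i$ is fixed by $u$, so $t\gamma z_i$ is fixed by $u^p$, and $\gamma u^jtz_i=u^jt\gamma z_i$. Thus the cocycle equals $\varepsilon\, S\Pi v_i$ on $P_1$. By Lemma \ref{string}(iii) this determines its class up to a multiple of $\kappa^lv_{i+1}$, which is zero in $H^1(\pi)$. Since $S\Pi v_0=-v_1$ and $S\Pi v_1=0$, we obtain the first two formulas. The third follows from the first and $S^2=-S$.

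For the last formula we work modulo $N_1$. We have $tv_1=sv_0=v_0$. So $X^{p-1}tw_1\in M_0$ is mapped to $v_0$ by $X$, and differs from $w_0$ by a multiple of $v_0$. For $0<j<p$, Proposition \ref{M}(ii) gives $t^{-1}u^jtw_1=\Pi su^jtw_1\in\Pi M_0=N_1$. Therefore
$$t^{-1}v_0\equiv0,\qquad t^{-1}w_0\equiv w_1\pmod{N_1}.$$
It follows that the cocycle of $\Pi Sz_0$, which takes values in $\pi_1$, is congruent to $\varphi w_1$ for a homomorphism $\varphi:I_1/Z_1\to k$. Its value at $\bar u$ is
$$Y^pt^{-1}z_0=t^{-1}Yz_0=t^{-1}c_0(\bar u)\equiv w_1 .$$
So $\varphi\in\kappa^l+k\kappa^u$. The space $M_1[X^3]$ lies in $\St$ and is fixed by $\bar u$. Hence, modulo $N_1$, the cocycle $\kappa^uw_1$ is the coboundary of any $w'\in M_1$ with $Xw'=w_1$.

Thus $\Pi Sc_0$ and $c_1$ have the same image $\kappa^lw_1\neq0$ in $H^1(\pi_1/N_1)$. The other basis vector $\Pi c_0$ of $H^1(\pi_1)$ has image zero. So $\Pi Sc_0=c_1+m\Pi c_0$ for some $m\in k$, that is, $Sc_0=\Pi c_1+mc_0$. Applying $S$ gives $-Sc_0=mSc_0$. As $Sc_0\ne0$, we find $m=-1$.
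\end{proof}

\begin{prop}\label{iwahori}
Theorem \ref{B}(ii) holds if $r\in\{0,p-1\}$.
\end{prop}

\begin{proof}
Lemma \ref{matrix} gives
$$\Ker S=\langle\Pi c_1,\ \Pi c_0-c_1\rangle,\qquad\Ker(S+1)=\langle c_1,\ c_0-\Pi c_1\rangle .$$
These two planes are exchanged by $\Pi$. So $(S+1)\Pi$ kills the first and $S\Pi$ kills the second. Now use \eqref{rhoT} and \eqref{eigen}.
\end{proof}

\section{Main result}\label{secmain}

\begin{proof}[Proof of Theorem \ref{A}]
Twisting both representations, we may assume that $\pi=\pi(\sigma,0)$, with central character $\zeta$.

We first deal with the centre. Let $0\to\pi\to V\to\tau\to0$ be non-split. For $z\in Z$ the operator $z-\zeta(z)$ induces a $G$-map $\tau\to V$. Its composite with $V\to\tau$ is a scalar, which must be zero because the sequence does not split. So $\tau$ has central character $\zeta$, and the map lands in $\pi$. If $\tau\not\cong\pi$, the map is zero, and hence $\Ext^1_G(\tau,\pi)=\Ext^1_{G,\zeta}(\tau,\pi)$.

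If $\tau=\pi$, the map is a scalar $\zeta(z)\delta(z)$, since $\End_G(\pi)\subset\Hom_K(\sigma,\pi)=k$. Here $\delta$ is a continuous homomorphism $\Qp^\times\to k$. The assignment $V\mapsto\delta$ is linear, with kernel $\Ext^1_{G,\zeta}(\pi,\pi)$. Every $\delta$ arises, from the tensor product of $\pi$ with $g\mapsto\mat1{\delta(\det g)/2}01$. As $\Hom(\Qp^\times,k)$ has dimension $2$, we get
\begin{equation}\label{centre}
\dim\Ext^1_G(\pi,\pi)=\dim\Ext^1_{G,\zeta}(\pi,\pi)+2 .
\end{equation}

Now let $\sigma'$ be a weight with central character $\zeta$, and let $\lambda\in k$. The presentation of $\pi(\sigma',\lambda)$ yields an exact sequence
\begin{equation}\label{final}
\begin{split}
0\to\Coker\bigl(T-\lambda\mid\Hom_K(\sigma',\pi)\bigr)&\to\Ext^1_{G,\zeta}(\pi(\sigma',\lambda),\pi)\\
&\to\Ker\bigl(T-\lambda\mid\ExtK(\sigma',\pi)\bigr)\to0 .
\end{split}
\end{equation}
If $\sigma'\notin\{\sigma,\ts\}$, then the outer terms vanish, by Theorem \ref{B}(i) and the description of the socle. If $\sigma'\in\{\sigma,\ts\}$, then $\pi\cong\pi(\sigma',0)$. In this case $T$ kills the line $\Hom_K(\sigma',\pi)$, and it is nilpotent on $\ExtK(\sigma',\pi)$ by Theorem \ref{B}(ii). So the outer terms vanish for $\lambda\neq0$. Altogether, the middle term is zero unless $\pi(\sigma',\lambda)\cong\pi$.

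Let $\tau\not\cong\pi$ be irreducible with central character $\zeta$. Write it as a quotient of some $\pi(\sigma',\lambda)$, which cannot be isomorphic to $\pi$. By Theorems \ref{BL} and \ref{Br}, the kernel of the quotient map has no non-zero map to $\pi$. Hence $\Ext^1_{G,\zeta}(\tau,\pi)$ injects into $\Ext^1_{G,\zeta}(\pi(\sigma',\lambda),\pi)=0$. This proves the first assertion.

Finally, assume that $(p,r)\ne(3,1)$, as is the case when $p\ge5$. Take $\sigma'=\sigma$ and $\lambda=0$ in \eqref{final}. Theorem \ref{B}(ii) gives $\dim\Ext^1_{G,\zeta}(\pi,\pi)=1+2=3$. By \eqref{centre}, $\dim\Ext^1_G(\pi,\pi)=5$.
\end{proof}

\end{document}
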